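\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title[$q$-Morris identities for three partitions]{$q$-Morris constant term identities for three partitions and a $q$-analogue of the Mukhin--Varchenko conjecture in type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A30, 33D70, 05E05, 17B10}

\begin{abstract}
\noindent
Warnaar's $A_n$ Selberg integral and Zhou's $A_n$ $q$-Morris identity are restricted to the dimension vectors of the Pieri rule. We attach constant terms of $q$-Morris type, with coupling parameter $c$, to any three partitions. When the Littlewood--Richardson coefficient is $1$ and $c$ is large, we prove that each of them, with any symmetric polynomial inserted, is an explicit product of $q$-factorials times a monomial and a rational function of $q$ and $q^c$. This is a constant term $q$-analogue of the Mukhin--Varchenko conjecture for all finite-dimensional representations of type $A_n$. For an arbitrary Littlewood--Richardson coefficient $m$, the same formula holds for $m\times m$ determinants of constant terms.

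\noindent
\textbf{Keywords:} constant term identity; $q$-Morris identity; Selberg integral; Mukhin--Varchenko conjecture; Littlewood--Richardson coefficient.
\end{abstract}
\maketitle

\section{Introduction}

Selberg \cite{Selberg} showed that
\[
\int_{[0,1]^k}\prod_{i=1}^k z_i^{\alpha-1}(1-z_i)^{\beta-1}\prod_{1\le i<j\le k}|z_i-z_j|^{2\gamma}\,\mathrm{d}z
\]
is a product of gamma functions. Replacing real integration by residues leads to the constant term identity of Morris \cite{Morris}. Its $q$-analogue, proved by Habsieger \cite{Hab} and Kadell \cite{Kad}, reads
\begin{equation}\label{e-qMorris}
\CT_{z}\prod_{i=1}^{k}(1/z_i)_a(qz_i)_b\prod_{1\le i<j\le k}(z_i/z_j)_c(qz_j/z_i)_c
=\prod_{i=0}^{k-1}\frac{(q)_{a+b+ic}(q)_{(i+1)c}}{(q)_{a+ic}(q)_{b+ic}(q)_c}.
\end{equation}
Here $(y)_c=(1-y)(1-qy)\cdots(1-q^{c-1}y)$ and $\CT$ stands for the constant term.

Mukhin and Varchenko \cite{MV} proposed a reason for such evaluations. Put $N=n+1$. All partitions $\la,\mu,\nu,\kappa$ below have at most $N$ parts and are viewed as weights of $\mathfrak{gl}_N$, with simple roots $\alpha_s=\ep_s-\ep_{s+1}$. Suppose that
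\[
\beta:=\la+\mu-\nu=k_1\alpha_1+\dots+k_n\alpha_n,\qquad k_s\ge0,\qquad k=|\beta|:=k_1+\dots+k_n.
\]
Take variables $z^{(s)}=(z^{(s)}_1,\dots,z^{(s)}_{k_s})$, said to have colour $s$, and form the master function
\[
\phi=\prod_{s=1}^n\frac{\prod_{i<j}(z^{(s)}_i-z^{(s)}_j)^2}{\prod_i(z_i^{(s)})^{\la_s-\la_{s+1}}(z_i^{(s)}-1)^{\mu_s-\mu_{s+1}}}\;
\prod_{s=1}^{n-1}\prod_{i,j}\frac{1}{z^{(s+1)}_j-z^{(s)}_i}.
\]
In type $A_n$, their conjecture says that a suitable integral of $|\phi|^\gamma$ is a product of gamma functions whenever the Littlewood--Richardson coefficient $m^\nu_{\la\mu}$ equals $1$.

Tarasov and Varchenko \cite{TV} for $n=2$, and Warnaar \cite{War} for all $n$, evaluated the integral when one of $\la,\mu$ has a single row. Albion, Rains and Warnaar \cite{ARW} inserted Jack polynomials. Zhou \cite{Zhou} found an $A_n$ version of \eqref{e-qMorris}, and generalized it by inserting symmetric functions. These $A_n$ formulas require $k_1\ge\dots\ge k_n$, as in the Pieri rule. In this paper we treat all triples of partitions.

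For a positive integer $c$, define
\begin{align*}
\Delta_\beta(z)&=\frac{\prod_{s=1}^n\prod_{i<j}\Big((z^{(s)}_i-z^{(s)}_j)\prod_{l=1-c}^{c-1}(z^{(s)}_i-q^lz^{(s)}_j)\Big)}{\prod_{s=1}^{n-1}\prod_{i,j}\prod_{l=0}^{c-1}(z^{(s+1)}_j-q^lz^{(s)}_i)},\\
F_\mu(z;x)&=\prod_{s=1}^n\prod_{i=1}^{k_s}\prod_{l=c\mu_{s+1}}^{c\mu_s-1}\frac1{z^{(s)}_i-q^lx}.
\end{align*}
Up to a monomial, $\Delta_\beta$ is the $A_n$ kernel $\prod_s\prod_{i\ne j}(z_i^{(s)}/z_j^{(s)})_c\big/\prod_s\prod_{i,j}(z_i^{(s)}/z_j^{(s+1)})_c$. It is symmetric in each $z^{(s)}$. At $q=1$ we have $\Delta_\beta(z)F_\la(z;0)F_\mu(z;1)=\phi^c$.

Let $\Lambda_\beta$ be the ring of polynomials over $\Q$ that are symmetric in each $z^{(s)}$. Given a word $w=w_1\cdots w_k$ with $k_s$ letters $s$, list the variables as $z_1,\dots,z_k$ so that $z_i$ has colour $w_i$. For $R\in\Lambda_\beta$ put
\[
L_w(R)=\CT_z\; z_1\cdots z_k\,R(z)\,\Delta_\beta(z)F_\la(z;0)F_\mu(z;1),
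\]
where we expand in the region $1\gg|z_1|\gg\dots\gg|z_k|$.

Two ingredients enter the evaluation. The first records the dependence on $w$. Let $V_\la$ be the irreducible $\mathfrak{gl}_N$-module over $\Q$ with highest weight vector $v_\la$, and let $\n$ be the Lie algebra generated by the lowering operators $f_1,\dots,f_n$. The weight $\nu$ subspace $\M^\nu_{\la\mu}$ of $(V_\la\otimes V_\mu)/\n(V_\la\otimes V_\mu)$ has dimension $m^\nu_{\la\mu}$. We fix a basis of it, write $f_w=f_{w_1}\cdots f_{w_k}$, and let $[w]$ be the coordinate vector of $f_wv_\la\otimes v_\mu$.

The second comes from Jantzen's sum formula \cite[II.8.19]{Jan}. For $j\ge1$, define a linear operator on symmetric polynomials in $N$ variables by
\[
J_js_\la=\sum_{\substack{1\le a<b\le N\\ \la_a-\la_b+b-a>j}}s_{\la-j\ep_a+j\ep_b},
\]
where Schur functions are defined for all indices as ratios of alternants. Put
\begin{equation}\label{e-d}
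d_j=\text{the coefficient of $s_\nu$ in }\ s_\mu\,J_js_\la+s_\la\,J_js_\mu-J_j(s_\la s_\mu).
\end{equation}
Only finitely many $d_j$ are nonzero. Finally, let $\omega=(-1)^cq^{\binom c2}$.

\begin{thm}\label{thm-1}
Suppose $m^\nu_{\la\mu}=1$. There are an integer $e$ and a nonzero linear map $R\mapsto\varphi_R$ from $\Lambda_\beta$ to $\Q(q,t)$ such that
\[
L_w(R)=[w]\,\omega^{e}\,\varphi_R(q,q^c)\,\frac{1}{(q)_c^{k}}\prod_{j\ge1}(q)_{jc}^{\,d_j}
\]
for every word $w$, every $R$, and every $c$ that is sufficiently large in terms of $R$.
\end{thm}

For example, let $n=3$, $\la=\mu=(2,2)$ and $\nu=(3,2,2,1)$. Then $(k_1,k_2,k_3)=(1,3,1)$, and the product of $q$-factorials is
\[
\frac{(q)_{4c}(q)_{6c}}{(q)_c^5(q)_{2c}(q)_{3c}}.
\]
Theorem~\ref{thm-1} is the case $m=1$ of the next result.

\begin{thm}\label{thm-2}
Let $m=m^\nu_{\la\mu}\ge1$. There is an integer $e$ with the following property. For any $R_1,\dots,R_m\in\Lambda_\beta$ there is $\varphi\in\Q(q,t)$ such that, for all large $c$ and all words $w^1,\dots,w^m$,
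\[
\det_{1\le i,l\le m}\big(L_{w^i}(R_l)\big)=\det\big([w^1],\dots,[w^m]\big)\,\omega^e\,\varphi(q,q^c)\,\frac1{(q)_c^{km}}\prod_{j\ge1}(q)_{jc}^{\,d_j}.
\]
Moreover, $\varphi\ne0$ for some choice of $R_1,\dots,R_m$.
\end{thm}

Larger determinants vanish for large $c$, by Lemma~\ref{lem-Lie} below. For $n=2$, $\la=\mu=(2,1)$ and $\nu=(3,2,1)$, we have $m=2$ and the product is $(q)_{5c}/(q)_c^5$.

The theorems have two limitations. First, we give no closed form for the integer $e$ or the rational factor, and we do not prove in general that $\varphi_R\neq 0$ for the particular choice $R=1$. Second, all exponents are multiples of $c$, as in the Mukhin--Varchenko conjecture for finite-dimensional modules. The one-row identities \eqref{e-qMorris} and \cite{Zhou} have further free parameters.

Our method is to add a one-row partition at a moving point $x$. We show that the resulting determinant, once its poles are cleared, is a Laurent polynomial in $x$ whose number of terms is bounded independently of $c$. This lets us pass information from $x=\infty$ to $x=0$.

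Several ingredients have precedents. Evaluating one auxiliary integral in two ways goes back to Anderson \cite{And}. Belkale, Fakhruddin and Mukhopadhyay \cite{BFM} used degeneration, associativity and the Pieri case to compute Hodge numbers attached to powers of $\phi$; see also \cite{BF}. At $q=1$, the action of $\n$ in Section~\ref{s-res} is the action by screening operators of Feigin and Tipunin \cite{FT,Sug}. Section~\ref{s-row} rests on the iterated integral for Macdonald polynomials of Awata, Odake and Shiraishi \cite{AOS}. For the Dyson kernel, the rationality in $c$ of ratios of constant terms is used in \cite{GLXZ}.

Section~\ref{s-res} relates iterated residues to tensor products, and Section~\ref{s-row} treats the one-row case. Section~\ref{s-move} contains the main tool, the determinant with a moving point. Section~\ref{s-nonzero} shows that our determinants do not all vanish. Section~\ref{s-proof} completes the proof of Theorem~\ref{thm-2}.

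\section{Iterated residues and tensor products}\label{s-res}

In this section we fix notation and explain how the constant terms depend on the order of expansion.

Let $\mathcal S$ be the ring of sequences $(a_c)_{c\ge1}$ in $\Q(q)$, two sequences being identified if they agree for large $c$. The substitution $t=q^c$ embeds the field $K=\Q(q,t)$ in $\mathcal S$. For fixed integers $a\le b$,
\begin{equation}\label{e-string}
\prod_{l=ac}^{bc-1}(-q^l)\in\omega^{\Z}t^{\Z},\qquad \prod_{l=ac}^{bc-1}(1-q^ly)^{\pm1}\in K[[y]].
\end{equation}
The second statement follows by taking logarithms. It remains true if the limits are shifted by constants.

Take partitions $\kappa^1,\dots,\kappa^p,\nu$ and distinct complex numbers $x_1,\dots,x_p$. Put $\beta=\kappa^1+\dots+\kappa^p-\nu$ and
\[
\Phi=\Delta_\beta(z)\prod_{i=1}^pF_{\kappa^i}(z;x_i).
\]
Let $u_1,\dots,u_p$ be words containing $k_s$ letters $s$ in total. Attach a variable of colour $s$ to each letter $s$. Let the variables of $u_i$ run over small circles centred at $x_i$, with radii decreasing from left to right. Denote the integral of $R\Phi\prod \mathrm{d}z/(2\pi\mathrm{i})$ over this torus by $I(u_1,\dots,u_p;R)$.

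Here $q$ is so close to $1$ that no pole meets the torus. The integral is analytic in $q$ and in the $x_i$. For the weights $(\la,\mu)$ at the points $(0,1)$, we have $L_w(R)=I(w,\emptyset;R)$.

A circle surrounding several of the points, together with their circles, can be split into one circle around each point. Hence it acts as the sum of the operations of prefixing its letter to the corresponding words. This is the rule by which $f_s$ acts on a tensor product.

\begin{lem}\label{lem-Lie}
For $R\in\Lambda_\beta$ there is a linear form $I(\,\cdot\,;R)$ on the weight $\nu$ subspace of $V=V_{\kappa^1}\otimes\dots\otimes V_{\kappa^p}$ such that
\[
I(u_1,\dots,u_p;R)=I(f_{u_1}v_{\kappa^1}\otimes\dots\otimes f_{u_p}v_{\kappa^p};R).
\]
If $\deg R\le 2c-2$, it factors through $V/\n V$.
\end{lem}

\begin{proof}
The algebra $U(\n)$ is defined by the Serre relations, and $V_\kappa$ is its quotient by the left ideal generated by the $f_s^{\kappa_s-\kappa_{s+1}+1}$ \cite[\S18 and \S21.4]{Hum}. We check these relations. By continuity we may assume that $q$ is not a root of unity and that all $x_i$ are nonzero.

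Two variables whose colours are equal, or differ by more than $1$, have no mutual pole. So their circles may be interchanged.

Next, let $y$ have colour $s'=s\pm1$, and let $z,z'$ have colour $s$. The element $f_s^2f_{s'}-2f_sf_{s'}f_s+f_{s'}f_s^2$ corresponds to integrating each of $z,z'$ over the boundary of an annulus containing the circle of $y$. The poles in this annulus are simple and lie at $q^{\mp l}y$ for $0\le l<c$. The numerator of $\Delta_\beta$ vanishes when $z$ and $z'$ both take such values. This proves the Serre relations.

Finally, suppose the innermost $a+1$ variables around $x_i$ have colour $s$, where $a=\kappa^i_s-\kappa^i_{s+1}$. Their circles enclose only the simple poles $q^lx_i$, for $ac$ consecutive integers $l$. Among any $a+1$ such integers, two differ by less than $c$. So every residue vanishes.

For the last assertion, note that the degree of $\Phi$ in a variable of colour $s$ is $-c(\nu_s-\nu_{s+1}+2)\le-2c$. Thus a circle surrounding everything contributes $0$.
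\end{proof}

The last step also applies to a fixed symmetric Laurent polynomial $R$, if $x_1=0$ and $c$ is large. For $p=2$ it gives
\begin{equation}\label{e-move}
I(su_1,u_2;R)=-I(u_1,su_2;R).
\end{equation}

We write $I^\nu_{\la\mu}$ for the linear form attached to the weights $(\la,\mu)$ at $(0,1)$. If $v_1,\dots,v_m$ is our basis of $\M^\nu_{\la\mu}$ and $\mathbf Q=(Q_1,\dots,Q_m)$ is a tuple in $\Lambda_\beta$, put
\[
D^\nu_{\la\mu}(\mathbf Q)=\det\big(I^\nu_{\la\mu}(v_i;Q_l)\big)\in\mathcal S.
\]
For $m=0$ this determinant is $1$. By Lemma~\ref{lem-Lie}, Theorem~\ref{thm-2} is a statement about $D^\nu_{\la\mu}$.

\section{The one-row case}\label{s-row}

In this section we evaluate the constant terms when the partition at the point $1$ is $(r)$. Here we allow Laurent polynomials to be inserted.

Let $\gamma=(\gamma_1,\dots,\gamma_N)$ be a weak composition of $r$. Put $k_s(\gamma)=\gamma_{s+1}+\dots+\gamma_N$ for $0\le s\le N$, so that
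\[
\beta_\gamma:=r\ep_1-\gamma=\sum_{s=1}^nk_s(\gamma)\alpha_s.
\]
Throughout this section $k_s$ means $k_s(\gamma)$. Let $u_\gamma$ be the word $n^{k_n}\cdots1^{k_1}$. The vector $y_\gamma=f_{u_\gamma}v_{(r)}$ spans the weight $\gamma$ subspace of $V_{(r)}$.

We write $\kappa\to\kappa+\gamma$ if $\gamma_{s+1}\le\kappa_s-\kappa_{s+1}$ for all $s$, that is, if $(\kappa+\gamma)/\kappa$ is a horizontal strip. By the Pieri rule, these $\kappa+\gamma$ are the highest weights in $V_\kappa\otimes V_{(r)}$. The space $\M^{\kappa+\gamma}_{\kappa,(r)}$ is then one-dimensional, and is spanned by $v_\kappa\otimes y_\gamma$. For the weights $(\kappa,(r))$ at $(0,1)$, define
\[
B_{\kappa\gamma}(R)=I(\emptyset,u_\gamma;R).
\]

Let $g_s=\kappa_s-\kappa_{s+1}-\gamma_{s+1}+1\ge1$. Define partitions with at most $r$ parts by $\xi^{(s)}=\sum_{u=s}^ng_u(1^{k_u})$, and put $\xi=\xi^{(1)}$. With the abbreviation $\langle j\rangle=(q)_{(j+1)c}/(q)_{jc}$, define integers $b_j(\kappa,\gamma)$ by collecting factors in
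\begin{equation}\label{e-b}
\prod_{j\ge1}(q)_{jc}^{\,b_j(\kappa,\gamma)}=\prod_{s=1}^n\prod_{i=1}^{k_s}\langle\xi^{(s)}_i+k_s-i\rangle\prod_{1\le i<l\le r}\frac{\langle\xi_i-\xi_l+l-i\rangle}{\langle l-i\rangle}.
\end{equation}

\begin{prop}\label{prop-row}
Let $\kappa\to\kappa+\gamma$. There is an integer $e$ such that
\[
G_{\kappa\gamma}=\omega^e(q)_c^{-|\beta_\gamma|}\prod_{j\ge1}(q)_{jc}^{\,b_j(\kappa,\gamma)}
\]
satisfies $B_{\kappa\gamma}(R)\in G_{\kappa\gamma}K$ for every symmetric Laurent polynomial $R$. For every $c\ge1$, the value of $B_{\kappa\gamma}(1)$ at $q=1$ is nonzero.
\end{prop}

\begin{proof}
By \eqref{e-move} we may move all circles to the origin, which reverses their order. Put $z^{(0)}=(1,t,\dots,t^{r-1})$. Up to the sign $(-1)^{|\beta_\gamma|}$ and a power of $\omega$, the integral $B_{\kappa\gamma}(R)$ becomes
\begin{equation}\label{e-tower}
\CT_z\;R\,\prod_{s=1}^n\frac{\prod_i(z^{(s)}_i)^{1-cg_s}\prod_{i\ne l}(z^{(s)}_i/z^{(s)}_l)_c}{\prod_{i,l}(q^{1-c}z^{(s)}_i/z^{(s-1)}_l)_c},
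\end{equation}
expanded in powers of the ratios $z^{(s)}_i/z^{(s-1)}_l$.

Let $P_\eta$ be the Macdonald polynomial with parameters $(q,q^c)$. The Cauchy identity and the torus orthogonality \cite[VI.4 and VI.9]{Mac} give, for $z=(z_1,\dots,z_p)$ and $\ell(\eta)\le p$,
\begin{equation}\label{e-step}
\CT_z\frac{P_\eta(z^{-1})\prod_{i\ne l}(z_i/z_l)_c}{\prod_{i,l}(z_iy_l)_c}=p!\,P_\eta(y)\prod_{i=1}^p\qbinom{\eta_i+c(p-i+1)-1}{c-1}.
\end{equation}
We also use $z_1\cdots z_pP_\eta(z)=P_{\eta+(1^p)}(z)$ and the specialization \cite[VI.6]{Mac}
\begin{equation}\label{e-spec}
P_\eta(1,t,\dots,t^{r-1})=t^{\sum_i(i-1)\eta_i}\prod_{1\le i<l\le r}\frac{(q^{\eta_i-\eta_l}t^{l-i})_c}{(t^{l-i})_c}.
\end{equation}

Take $R=1$. Apply \eqref{e-step} to $z^{(n)},\dots,z^{(1)}$ in turn, and then apply \eqref{e-spec}. The partition that occurs for $z^{(s)}$ is $\sum_{u\ge s}(cg_u-1)(1^{k_u})$, which differs from $c\,\xi^{(s)}$ by a constant vector. The result is a single product. It lies in $G_{\kappa\gamma}K^\times$ for a suitable $e$, and it is nonzero at $q=1$.

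A general $R$ is a linear combination of products of the monomials $z^{(s)}_1\cdots z^{(s)}_{k_s}$ and of elementary symmetric functions in the $1/z_i^{(s)}$. Before each use of \eqref{e-step}, expand by the Pieri rule for Macdonald polynomials \cite[VI.6]{Mac}. Its coefficients are ratios of products of factors $1-q^{\eta_i-\eta_l+a}t^{b}$, where $a,b$ are bounded and $b\ge1$ in the denominators.

For large $c$, the constant term \eqref{e-tower} is therefore a finite $K$-linear combination of the products just obtained, with the partitions shifted by constant vectors. Such a shift changes the product by an element of $K$.
\end{proof}

\section{A determinant with a moving point}\label{s-move}

In this section we place the weights $\la,\mu,(r)$ at the points $0,1,x$, and study a determinant as a function of $x$.

Let $\M$ be the weight $\nu$ subspace of $V/\n V$, where $V=V_\la\otimes V_\mu\otimes V_{(r)}$. The symbols $\la^+,\mu^+,\nu^-$ range over the partitions with $\la\to\la^+$, $\mu\to\mu^+$ and $\nu^-\to\nu$, the strips having size $r$. Then
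\[
M:=\dim\M=\sum_{\la^+}m^\nu_{\la^+\mu}=\sum_{\mu^+}m^\nu_{\la\mu^+}=\sum_{\nu^-}m^{\nu^-}_{\la\mu}.
\]
Let $\beta=\la+\mu+r\ep_1-\nu$. For a basis $v_1,\dots,v_M$ of $\M$ and polynomials $R_1,\dots,R_M\in\Lambda_\beta$ of degree at most $2c-2$, put
\[
D(x)=\det\big(I(v_i;R_l)\big).
\]
We shall use three different bases. Changing the basis multiplies $D(x)$ by a nonzero rational number independent of $c$, which we suppress.

Let $\rho=(n,\dots,1,0)$ and $C(\kappa)=\frac12(\kappa,\kappa+2\rho)$. For $\kappa\to\kappa^+=\kappa+\gamma$, put
\[
a(\kappa,\kappa^+)=C(\kappa+r\ep_1)-C(\kappa^+)=(\kappa+r\ep_1+\rho,\beta_\gamma)-\tfrac12(\beta_\gamma,\beta_\gamma).
\]
The form $\Delta_{\beta_\gamma}(z)F_\kappa(z;0)F_{(r)}(z;x)\,\mathrm{d}z$ is homogeneous in $(z,x)$ of degree
\begin{equation}\label{e-hom}
-c\,a(\kappa,\kappa^+)+|\beta_\gamma|.
\end{equation}
Write $a_\infty(\nu^-)=a(\nu^-,\nu)+r(\la_1+\mu_1-\nu^-_1)$, and define
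\[
A_0=\sum_{\la^+}m^\nu_{\la^+\mu}a(\la,\la^+),\qquad A_1=\sum_{\mu^+}m^\nu_{\la\mu^+}a(\mu,\mu^+),\qquad A_\infty=\sum_{\nu^-}m^{\nu^-}_{\la\mu}a_\infty(\nu^-).
\]
The Casimir tensor $\Omega=\sum_{i,l}E_{il}\otimes E_{li}$ acts on $V_{\kappa^+}\subset V_\kappa\otimes V_{(r)}$ by the scalar $r\kappa_1-a(\kappa,\kappa^+)$. Computing the traces of $\Omega_{13}$, $\Omega_{23}$ and $\Omega_{13}+\Omega_{23}$ on $\M$ gives
\begin{equation}\label{e-sum}
A_\infty=A_0+A_1.
\end{equation}

\subsection{The poles}

Let $\mu^+=\mu+\gamma$. For $2\le u\le N$ and $k_u(\gamma)<i\le k_{u-1}(\gamma)$, put
\[
\theta_i=\mu_u+i-k_u(\gamma)-u.
\]
This is the content of the $i$th box of $\mu^+/\mu$, counted from the left. Define
\[
P_{\mu^+}(x)=\prod_{i=1}^{k_1(\gamma)}\ \prod_{l=c(\theta_i-r+1)}^{c(\mu_1-i+1)-1}(x-q^l),\qquad P(x)=\prod_{\mu^+}P_{\mu^+}(x)^{m^\nu_{\la\mu^+}}.
\]
The number $a(\mu,\mu^+)$ is the content sum of $(\mu+r\ep_1)/\mu$ minus that of $\mu^+/\mu$. Cancelling the common boxes in the first row gives
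\[
a(\mu,\mu^+)=\sum_{i=1}^{k_1(\gamma)}(\mu_1+r-i-\theta_i).
\]
Hence $\deg P=cA_1$.

\begin{lem}\label{lem-poles}
The product $P(x)D(x)$ is a Laurent polynomial in $x$. This also holds at $q=1$.
\end{lem}

\begin{proof}
The vector $v_\mu\otimes y_\gamma$ is the sum of a nonzero highest weight vector of $V_{\mu+\gamma}$ and of vectors in components with larger highest weights. By triangularity, $\M$ therefore has a basis of vectors $f_wv_\la\otimes v_\mu\otimes y_\gamma$ in which each $\gamma$ with $\mu\to\mu+\gamma$ occurs $m^\nu_{\la,\mu+\gamma}$ times. It suffices to show that $P_{\mu+\gamma}$ clears the poles at $x\neq0$ in such a row. We may assume that $q$ is not a root of unity, since the case $q=1$ follows by continuity.

Take the residues around $x$, first in colour $1$, then in colour $2$, and so on. Each variable takes a value $q^px$, and we call $p$ its position. The positions in colour $1$ lie in $[0,cr-1]$. In a nonzero term, positions of the same colour differ by at least $c$, so the poles for the next colour are again simple. Each variable of colour $s+1$ has a parent of colour $s$, and its position exceeds that of its parent by one of $0,\dots,c-1$. Distinct variables have distinct parents.

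Thus the variables around $x$ form $k_1(\gamma)$ chains. Each chain starts in colour $1$, and exactly $k_u(\gamma)$ chains reach colour $u$.

The residues at the origin produce Laurent polynomials in $x$. So poles at $x\ne0$ come only from $F_\mu(\,\cdot\,;1)$ evaluated on the chains. A variable of colour $s$ and position $p$ contributes a simple pole at $x=q^l$ exactly when
\[
c\mu_{s+1}\le p+l<c\mu_s.
\]
Along a chain $p$ weakly increases, whereas these intervals are disjoint and decrease with $s$. Hence each chain contributes at most once at $x=q^l$.

Suppose that $i$ chains contribute. One of them starts at a position at least $(i-1)c$, so $l<c(\mu_1-i+1)$.

For a lower bound, let $k_u(\gamma)<i\le k_{u-1}(\gamma)$. At least $i-k_u(\gamma)$ of the $i$ chains stop before colour $u$. The lowest of these starts at a position at most $cr-1-c(i-k_u(\gamma)-1)$. It has at most $u-2$ further members, so all its positions satisfy $p<c(r-i+k_u(\gamma)+u-1)$. Its contributing variable has $p+l\ge c\mu_u$. Therefore $l>c(\theta_i-r+1)$.

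So if $i'$ chains contribute, then $x-q^l$ occurs in the $i$th factor of $P_{\mu+\gamma}$ for every $i\le i'$. This proves the lemma.
\end{proof}

\subsection{The expansion at zero}

For each $\la^+$, choose a tuple $\mathbf Q^{\la^+}$ of $m^\nu_{\la^+\mu}$ polynomials in $\Lambda_{\la^++\mu-\nu}$. Call a tuple \emph{divisible} if each entry is divisible by the product of all its variables. We assume that every $\mathbf Q^{\la^+}$ is divisible, with one possible exception: if some $\la^+$ lies below all the others in the dominance order, its tuple may be arbitrary.

\begin{lem}\label{lem-zero}
There are $R_1,\dots,R_M$, independent of $c$, such that as $x\to0$,
\[
D(x)=x^{-cA_0+n_0}\big(D^0+O(x)\big),\qquad
D^0=\epsilon\prod_{\la^+=\la+\gamma}B_{\la\gamma}(1)^{m^\nu_{\la^+\mu}}\,D^\nu_{\la^+\mu}(\mathbf Q^{\la^+}).
\]
Here $n_0$ is independent of $c$, and $\epsilon\in\omega^\Z t^\Z$ is independent of the tuples.
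\end{lem}

\begin{proof}
Let $\sigma_\gamma\in V_\la\otimes V_{(r)}$ be the highest weight vector congruent to $v_\la\otimes y_\gamma$ modulo $\n(V_\la\otimes V_{(r)})$. We use the vectors $(f_w\sigma_\gamma)\otimes v_\mu$, with the tensor factors put in their proper order, where the words $w$ give a basis of $\M^\nu_{\la+\gamma,\mu}$.

The variables $z'$ belonging to $\sigma_\gamma$ encircle $0$ and $x$, and we write $z'=x\zeta$. The variables $z''$ belonging to $w$ run over fixed circles surrounding both points. As $x\to0$, the factors that mix $z''$ with $z'$ or $x$ turn $F_\la(z'';0)$ into $F_{\la+\gamma}(z'';0)$, up to a power of $\omega$. The factor $F_\mu(z';1)$ tends to an element of $\omega^\Z t^\Z$. By \eqref{e-hom}, the entry for $R$ is
\[
\epsilon_\gamma\,x^{-c\,a(\la,\la+\gamma)+|\beta_\gamma|}\Big(B_{\la\gamma}(1)\,I^\nu_{\la+\gamma,\mu}(f_wv_{\la+\gamma}\otimes v_\mu;R|_\gamma)+O(x)\Big).
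\]
Here $\epsilon_\gamma\in\omega^\Z t^\Z$, and $R|_\gamma$ is obtained by setting $k_s(\gamma)$ variables of colour $s$ equal to $0$, for each $s$.

The map $R\mapsto R|_\gamma$ is surjective, so we can lift each entry of $\mathbf Q^{\la+\gamma}$. If the tuple is divisible, we choose lifts divisible by the product of elementary symmetric functions $\prod_se_{k_s-k_s(\gamma)}(z^{(s)})$. Then every lift satisfies $R|_{\gamma'}=0$ unless $\la+\gamma'$ dominates $\la+\gamma$. The matrix of leading coefficients is therefore block triangular, and the lemma follows.
\end{proof}

\subsection{The expansion at infinity}

We now use the vectors $v\otimes y_\gamma$. Here $\gamma=\nu-\nu^-$, and $v$ runs over a basis of the highest weight vectors of weight $\nu^-$ in $V_\la\otimes V_\mu$. Let $\delta=\max_l\deg R_l$.

\begin{lem}\label{lem-inf}
There is an integer $e$, depending on $\nu^-$ but not on $v$ or $R_l$, such that as $x\to\infty$,
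\[
I(v\otimes y_\gamma;R_l)=\omega^ex^{-c\,a_\infty(\nu^-)+|\beta_\gamma|+\delta}\sum_{i\ge0}E_ix^{-i}.
\]
Each $E_i$ is a finite $K$-linear combination of products $I^{\nu^-}_{\la\mu}(v;R')\,B_{\nu^-\gamma}(R'')$. Here $R'$ is a polynomial of degree at most $i$, and $R''$ is a Laurent polynomial. These polynomials and the coefficients in $K$ are independent of $v$ and $c$.
\end{lem}

\begin{proof}
Let $z'$ be the variables around $0$ and $1$, and let $z''=x\zeta$ be those around $x$. By \eqref{e-string}, the integrand $\Phi$ is the product of
\[
\Delta_{\beta-\beta_\gamma}(z')F_\la(z';0)F_\mu(z';1)\cdot\Delta_{\beta_\gamma}(z'')F_{\nu^-}(z'';0)F_{(r)}(z'';x)\cdot\omega^ex^{-cr(\la_1+\mu_1-\nu_1^-)}
\]
and of a power series over $K$ in the ratios $z'/z''$, $1/z''$ and $z'/x$. This series is symmetric in each colour of $z'$ and of $z''$. Multiply by $R_l(z',x\zeta)$, integrate term by term, and use \eqref{e-hom}.
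\end{proof}

By Lemma~\ref{lem-inf} and \eqref{e-string}, we have expansions
\[
D(x)=x^{-cA_\infty+n_\infty}\sum_{i\ge0}D_ix^{-i},\qquad P(x)=x^{cA_1}\sum_{i\ge0}\pi_ix^{-i},
\]
where $n_\infty$ is independent of $c$ and $\pi_i\in K$. Also $P(0)\in\omega^\Z t^\Z$.

By Lemma~\ref{lem-poles}, the expansions of $P(x)D(x)$ at $0$ and at $\infty$ coincide. Compare their coefficients of $x^{-cA_0+n_0}$ and use \eqref{e-sum}. This gives the main result of the section.

\begin{prop}\label{prop-key}
Let the $R_l$ be as in Lemma~\ref{lem-zero}. Then
\begin{equation}\label{e-key}
P(0)\,D^0=\sum_{i=0}^{i_0}\pi_{i_0-i}\,D_i,
\end{equation}
where $i_0=n_\infty-n_0$ is independent of $c$.
\end{prop}

For each fixed $c$, the expansions in this section, and hence \eqref{e-key}, remain valid at $q=1$.

\section{The $q=1$ case and non-vanishing}\label{s-nonzero}

In this section $q=1$. Call a triple $(\la,\mu,\nu)$ \emph{nondegenerate} if there is a finite set of polynomials $R$ such that the forms $I^\nu_{\la\mu}(\,\cdot\,;R)$ span the dual of $\M^\nu_{\la\mu}$ for all large $c$. We prove that every triple has this property.

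\begin{lem}\label{lem-div}
For a nondegenerate triple, the polynomials $R$ may be chosen to be divisible by $z_1\cdots z_k$.
\end{lem}

\begin{proof}
Suppose not. Then there are $c_1<c_2<\cdots$ and nonzero vectors $v_i\in\M^\nu_{\la\mu}$ with the following property: at $c=c_i$, we have $I^\nu_{\la\mu}(v_i;R)=0$ for all $R\in z_1\cdots z_k\Lambda_\beta$ of degree at most $i$.

Let $\mathcal N$ be the space of $h\in\Q[z_1,\dots,z_k]$ whose colourwise symmetrization $\bar h$ satisfies $I^\nu_{\la\mu}(v_i;\bar h)=0$ at $c=c_i$ for all large $i$. Let $\mathfrak a$ be the largest ideal contained in $\mathcal N$. It contains $z_1\cdots z_k$, and it is proper by nondegeneracy.

Choose a minimal prime $\mathfrak p$ over $\mathfrak a$. The set $S=\{a:z_a\in\mathfrak p\}$ is nonempty. Let $\mathfrak m$ be the ideal generated by the $z_a$ with $a\in S$. Since $\mathfrak p$ is minimal, there are $g\notin\mathfrak p$ and $l\ge0$ with $g\mathfrak m^l\subset\mathfrak a$. Choose such a pair with $l$ least. Then $l\ge1$.

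Put
\[
\vartheta=\sum_{a\in S}z_a\frac{\partial}{\partial z_a},\qquad b=\prod_{a\in S}\Big((z_a-1)\prod_{a'\notin S}(z_a-z_{a'})\Big)\notin\mathfrak p.
\]
Then $\vartheta\phi/\phi=E+y/b$ for some $E\in\Z$ and $y\in\mathfrak m$. Let $p$ be a monomial of degree $l-1$ in the generators of $\mathfrak m$, and let $h$ be any polynomial. We have
\[
\sum_{a\in S}\frac{\partial}{\partial z_a}\big(z_ag^2bph\,\phi^c\big)=\Big((|S|+l-1+cE)\,g^2bph+p\,\vartheta(g^2bh)+c\,g^2phy\Big)\phi^c.
\]
The symmetrization of the left side integrates to zero. Both $p\,\vartheta(g^2bh)$ and $g^2phy$ lie in $g\mathfrak m^l\subset\mathcal N$. Since $|S|+l-1>0$, the number $|S|+l-1+cE$ is nonzero for large $c$.

It follows that $g^2bph\in\mathcal N$. Hence $g^2b\,\mathfrak m^{l-1}\subset\mathfrak a$, which contradicts the choice of $l$.
\end{proof}

Fix a rectangle $(L^N)$. For $\mu\subset(L^N)$, let $\mu^*=(L-\mu_N,\dots,L-\mu_1)$. The coefficient $m^{(L^N)}_{\la\mu}$ is $1$ if $\la=\mu^*$, and is $0$ otherwise.

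\begin{lem}\label{lem-rect}
For every $c\ge1$ and $\mu\subset(L^N)$, the form $I^{(L^N)}_{\mu^*\mu}(\,\cdot\,;1)$ is nonzero.
\end{lem}

\begin{proof}
If $\mu=0$ there are no variables, and the claim is clear. Assume it for $\mu$, and let $\mu^+=\mu+\ep_u\subset(L^N)$. Put $\la=(\mu^+)^*$, so that $\mu^*=\la+\ep_{N+1-u}$.

Apply Section~\ref{s-move} with $r=1$ and $\nu=(L^N)$. Then $M=1$, and we take $R_1=1$. The rational function $D(x)$ has no finite poles other than $0$ and $1$. Lemma~\ref{lem-zero}, Proposition~\ref{prop-row} and the induction hypothesis give
\[
D(x)=x^{-cA_0+N-u}\big(C_0+O(x)\big),\qquad C_0\ne0.
\]
Since $q=1$, the substitution $z\mapsto1-z$ interchanges the roles of $\la$ and $\mu$. So we also have
\[
D(x)=(1-x)^{-cA_1+u-1}\big(C_1+O(1-x)\big),
\]
where $C_1$ is a multiple of a value of $I^\nu_{\la\mu^+}(\,\cdot\,;1)$. At infinity, Lemma~\ref{lem-inf} gives $D(x)=O(x^{-cA_\infty+N-1})$.

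By \eqref{e-sum}, the function $x^{cA_0-N+u}(1-x)^{cA_1-u+1}D(x)$ is a bounded polynomial. It is therefore constant, and $C_1=C_0\ne0$.
\end{proof}

\begin{prop}\label{prop-nonzero}
Every triple is nondegenerate.
\end{prop}

\begin{proof}
Fix $\mu$ and $L$. We use descending induction on the size of $\nu\subset(L^N)$, treating all $\la$ at once. Lemma~\ref{lem-rect} covers $\nu=(L^N)$. Assume the result for $\nu$, let $\nu^-$ be obtained by removing a box, and apply Section~\ref{s-move} with $r=1$.

By Lemma~\ref{lem-div}, there is a finite list of choices of divisible tuples $\mathbf Q^{\la^+}$ such that, for each large $c$, some choice has $D^0\ne0$. Let $i_1$ be the largest value of $i_0$ arising from this list. By \eqref{e-key}, one of $D_0,\dots,D_{i_1}$ is then nonzero.

Suppose a nonzero $v\in\M^{\nu^-}_{\la\mu}$ satisfied $I^{\nu^-}_{\la\mu}(v;R')=0$ for all $R'$ of degree at most $i_1$. Include $v$ in the basis used in Lemma~\ref{lem-inf}. In its row we would have $E_0=\dots=E_{i_1}=0$, and hence $D_0=\dots=D_{i_1}=0$. This contradiction shows that $(\la,\mu,\nu^-)$ is nondegenerate.
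\end{proof}

We now return to general $q$. By Lemma~\ref{lem-div} and Proposition~\ref{prop-nonzero}, every triple has a divisible tuple whose determinant is nonzero at $q=1$ for infinitely many $c$. Therefore
\begin{equation}\label{e-nonzero}
D^\nu_{\la\mu}(\mathbf Q)\ne0\ \text{ in $\mathcal S$, for some divisible tuple }\mathbf Q.
\end{equation}

\section{The expression for $D^\nu_{\la\mu}$}\label{s-proof}

In this section we prove Theorem~\ref{thm-2}. We first show that a product formula exists, and then determine its exponents.

\subsection{The product}

Write $G\sim G'$ if $G/G'\in\omega^\Z K^\times$.

\begin{prop}\label{prop-prod}
For every triple there is an element
\begin{equation}\label{e-G}
G^\nu_{\la\mu}=\omega^e(q)_c^{-km^\nu_{\la\mu}}\prod_{j\ge1}(q)_{jc}^{\,d'_j(\la,\mu,\nu)},
\end{equation}
with integer exponents that are almost all zero, such that $D^\nu_{\la\mu}(\mathbf Q)\in G^\nu_{\la\mu}K$ for every $\mathbf Q$. Moreover, for all $\la,\mu,\nu$ and $r$,
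\begin{equation}\label{e-assoc}
\prod_{\la^+=\la+\gamma}G^\nu_{\la^+\mu}\,(G_{\la\gamma})^{m^\nu_{\la^+\mu}}\ \sim\prod_{\nu^-=\nu-\gamma}G^{\nu^-}_{\la\mu}\,(G_{\nu^-\gamma})^{m^{\nu^-}_{\la\mu}}.
\end{equation}
\end{prop}

\begin{proof}
If the multiplicity is $0$, or if the first partition is empty, take $G=1$. We use induction on the length of the first partition, and then on its last nonzero part. By \eqref{e-nonzero}, once $G^\nu_{\la\mu}$ exists, some divisible tuple has its determinant in $G^\nu_{\la\mu}K^\times$.

Let $\bar\la$ have last nonzero part $r$, and let $\la$ be obtained by deleting that part. Then $\bar\la$ is the least of the $\la^+$ in the dominance order. The partition $\la$ and all the other $\la^+$ precede $\bar\la$ in the induction.

Denote the right side of \eqref{e-assoc} by $G_\infty$. Expand $D(x)$ along the blocks of rows indexed by $\nu^-$. By Lemma~\ref{lem-inf}, Proposition~\ref{prop-row} and multilinearity, every $D_i$ lies in $\omega^{e}G_\infty K$, where $e$ is independent of $i$ and of the $R_l$. So \eqref{e-key} gives
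\begin{equation}\label{e-ind}
\prod_{\la^+=\la+\gamma}(G_{\la\gamma})^{m^\nu_{\la^+\mu}}\,D^\nu_{\la^+\mu}(\mathbf Q^{\la^+})\in\omega^{e'}G_\infty K,
\end{equation}
with $e'$ independent of the tuples.

For $\la^+\ne\bar\la$, fix a divisible tuple whose determinant lies in $G^\nu_{\la^+\mu}K^\times$. The tuple for $\bar\la$ is arbitrary. Solving \eqref{e-ind} for $D^\nu_{\bar\la\mu}(\mathbf Q^{\bar\la})$ completes the induction.

Now that every $G^\nu_{\la\mu}$ exists, \eqref{e-ind} holds for all $\la$, all $r$ and all divisible tuples. Choosing tuples with nonzero determinants yields \eqref{e-assoc}.
\end{proof}

The next lemma shows that the exponents in \eqref{e-G} are unique.

\begin{lem}\label{lem-indep}
If $\prod_j(q)_{jc}^{\,e_j}\sim1$, then every $e_j$ is $0$.
\end{lem}

\begin{proof}
Suppose $\omega^e\prod_j(q)_{jc}^{e_j}=\varphi(q,q^c)$ with $\varphi\in K^\times$. Dividing the identity for $c+1$ by that for $c$ gives
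\[
(-t)^e\prod_j(qt^j)_j^{\,e_j}=\frac{\varphi(q,qt)}{\varphi(q,t)}.
\]
After removing a power of $q-1$ from $\varphi$, we may set $q=1$. Then $(-t)^e\prod_j(1-t^j)^{je_j}=1$, which forces all $e_j=0$.
\end{proof}

\subsection{The exponents}

Fix $j\ge1$ and write $J=J_j$. Define linear operators on symmetric polynomials in $x_1,\dots,x_N$ by
\[
T_\mu s_\la=\sum_\nu d'_j(\la,\mu,\nu)\,s_\nu,\qquad U_\mu f=s_\mu\,Jf+f\,Js_\mu-J(s_\mu f).
\]
In view of \eqref{e-d}, we must show that $T_\mu=U_\mu$.

Let $h_r=s_{(r)}$, and let symmetric polynomials act by multiplication. The negative powers of $(q)_c$ that count the variables agree on the two sides of \eqref{e-assoc}. So Lemma~\ref{lem-indep} and Proposition~\ref{prop-row} give
\[
T_{(r)}s_\kappa=\sum_{\kappa\to\kappa+\gamma}b_j(\kappa,\gamma)s_{\kappa+\gamma},\qquad T_\mu h_r+s_\mu T_{(r)}=h_rT_\mu+T_{(r)}s_\mu.
\]
Direct substitution shows that the $U_\mu$ also satisfy the second relation. Hence $W_\mu=T_\mu-U_\mu$ satisfies
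\begin{equation}\label{e-comm}
[W_\mu,h_r]=[W_{(r)},s_\mu],\qquad W_\mu1=0.
\end{equation}

\begin{lem}\label{lem-W}
We have $W_{(r)}=0$ for every $r\ge1$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{e-Jh}
Jh_r=p_jh_{r-j}-h_r\quad(j\le r),\qquad Jh_r=0\quad(j>r),
\end{equation}
where $p_j$ is the power sum. Put $X=r\ep_1+\rho$, and consider the term $(a,b)$ in the definition of $Jh_r$. If $a>1$ or $j>r$, then $X_b<X_a-j\le N-2$. So $X_a-j$ equals a third entry of $X$, and the term vanishes. If $j\le r$, all terms $(1,b)$ occur, and together with $h_r$ they sum to $p_jh_{r-j}$. This proves \eqref{e-Jh}.

Next let $r=1$, so that $U_{(1)}=[h_1,J]$. On alternants, $J$ is induced by the permutation-invariant operator
\[
x^X\mapsto\sum_{X_a-X_b>j}x^{X-j\ep_a+j\ep_b}.
\]
The commutator of $h_1$ with this operator sends $x^X$ to
\[
\sum_{X_a-X_b=j+1}x^{X-j\ep_a+(j+1)\ep_b}-\sum_{X_a-X_b=j}x^{X-(j-1)\ep_a+j\ep_b}.
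\]
In both sums the exponent is $X+\ep_b$ with its entries $a$ and $b$ interchanged. For $X=\kappa+\rho$, the coefficient of $s_{\kappa+\ep_b}$ in $U_{(1)}s_\kappa$ is therefore
\[
\#\{a:X_a-X_b=j\}-\#\{a:X_a-X_b=j+1\}.
\]
This equals $b_j(\kappa,\ep_b)$, since \eqref{e-b} reduces to $\prod_{a<b}\langle X_a-X_b-1\rangle$. Thus $W_{(1)}=0$. By \eqref{e-comm}, every $W_{(r)}$ commutes with $h_1$.

Call $\kappa$ \emph{deep} if all differences $\kappa_s-\kappa_{s+1}$ exceed a sufficiently large constant depending on $j$ and $r$. For deep $\kappa$ we have $J(h_rs_\kappa)=h_rJs_\kappa$. So $U_{(r)}s_\kappa=s_\kappa Jh_r$, and by \eqref{e-Jh} its coefficient of $s_{\kappa+\gamma}$ is
\begin{equation}\label{e-deep}
\#\{s:\gamma_s\ge j\}-\mathbf 1_{r\ge j}.
\end{equation}
On the other hand, for deep $\kappa$ the only factors of \eqref{e-b} that involve $(q)_{jc}$ are the denominators and the factors with $\xi_i=\xi_l$. The equal entries among $\xi_1,\dots,\xi_r$ form blocks of sizes $\gamma_N,\dots,\gamma_1$, and
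\[
\prod_{1\le i<l\le p}\langle l-i\rangle=\prod_{i=1}^p\frac{(q)_{ic}}{(q)_c}.
\]
So $b_j(\kappa,\gamma)$ also equals \eqref{e-deep}. Hence $W_{(r)}s_\kappa=0$ for deep $\kappa$.

Finally, fix real numbers $x_1>\dots>x_N>0$ with sum $1$. For every partition $\eta$,
\[
0<s_\eta(x)\le x^\eta\prod_{a<b}(1-x_b/x_a)^{-1}.
\]
Also, $W_{(r)}s_\eta$ is a signed sum of a bounded number of Schur functions, whose indices lie within a bounded distance of $\eta$. Thus $|(W_{(r)}s_\eta)(x)|\le C x^\eta$, with $C$ independent of $\eta$.

Let $\kappa$ be any partition. The coefficient of $s_\eta$ in $h_1^ps_\kappa$ is at most the multinomial coefficient $\binom{p}{\eta-\kappa}$. Since $W_{(r)}$ commutes with $h_1$ and $h_1(x)=1$,
\[
|(W_{(r)}s_\kappa)(x)|=|(W_{(r)}h_1^ps_\kappa)(x)|\le Cx^\kappa\sum_{\eta\text{ not deep}}\binom{p}{\eta-\kappa}x^{\eta-\kappa}.
\]
The $x_s$ are strictly decreasing, so the last sum tends to $0$ as $p\to\infty$ by the law of large numbers. The homogeneous polynomial $W_{(r)}s_\kappa$ therefore vanishes on an open cone, and so it is zero.
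\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
By Lemma~\ref{lem-W} and \eqref{e-comm}, the operator $W_\mu$ commutes with every $h_r$ and annihilates $1$. The $h_r$ generate the ring of symmetric polynomials, so $W_\mu=0$. Hence $d'_j(\la,\mu,\nu)=d_j$ for all $j$.

By Lemma~\ref{lem-Lie}, for large $c$ we have
\[
\det\big(L_{w^i}(R_l)\big)=\det\big([w^1],\dots,[w^m]\big)\,D^\nu_{\la\mu}(R_1,\dots,R_m).
\]
The formula now follows from Proposition~\ref{prop-prod}, and the non-vanishing from \eqref{e-nonzero}.
\end{proof}

\end{document}
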